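\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cP{{\mathcal P}}
\def\cK{{\mathcal K}}
\def\cW{{\mathcal W}}
\def\cV{{\mathcal V}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title[Distortion of Polytopal Hilbert Geometries]{Polynomial Distortion of Polytopal Hilbert Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Hilbert geometry of an $n$-dimensional polytope with $N$ facets is bi-Lipschitz to $\R^n$ with distortion at most $N^{c(n)}$, whatever its shape. A power of $N$ is necessary for every polytope. For polygons the distortion is of order exactly $N$.
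\end{abstract}

\section*{Introduction and statement of results}

Among Hilbert geometries, those of polytopes are the ones which resemble Euclidean space. B.~Colbois, C.~Vernicos \& P.~Verovic \cite{cvv} showed that the Hilbert geometry of a polygon is bi-Lipschitz to the plane. A.~Bernig \cite{bernig} and C.~Vernicos \cite{vernicos} independently extended this to polytopes of any dimension. Conversely, B.~Colbois \& P.~Verovic \cite{cv} proved that no other Hilbert geometry embeds quasi-isometrically in a finite-dimensional normed space. More recently X.~Flamm \& A.~Parreau \cite{fp} described the asymptotic cone of a fixed polytope.

The bi-Lipschitz constants in \cite{bernig,cvv,vernicos} depend on the shape of the polytope, through compactness arguments and through the angles between its facets. To our knowledge no bound in terms of the number of facets was known. We show that, up to a power, this number is all that matters.

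For a convex domain $\mathcal C\subset\R^n$, let $\Dist(\mathcal C)$ be the infimum of those $L$ for which some bijection $F\colon\mathcal C\to\R^n$ satisfies
$$
d_{\mathcal C}(x,y)\leq\Vert F(x)-F(y)\Vert\leq L\cdot d_{\mathcal C}(x,y)\qquad(x,y\in\mathcal C).
$$

\begin{theo}\label{main}
For every $n\geq2$ there is a constant $c(n)$ such that every convex polytope $\cP\subset\R^n$ with $N$ facets satisfies
$$
N^{1/n}-1\leq\Dist(\cP)\leq N^{c(n)}.
$$
\end{theo}

The exponent $c(n)$ cannot be less than $1$, and in the plane we obtain the exact order.

\begin{theo}\label{sharp}
\begin{enumerate}
\item Every convex polygon $\cP$ with $N$ sides satisfies $N/16\leq\Dist(\cP)\leq125N$.
\item For all $n\geq2$ and $N\geq n+1$, some polytope $\cP\subset\R^n$ with $N$ facets satisfies
$\Dist(\cP)\geq(N-n+2)/(8\sqrt{n+2})$.
\end{enumerate}
\end{theo}

For $n\geq3$ we do not determine the best exponent. The one given by our proof is large, and we have neither proved nor disproved that $\Dist(\cP)$ is at most $N$ times a constant depending on $n$.

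The idea behind Theorem~\ref{main} is that the geometry is locally a product, except near polynomially many points. These points may cluster at many different scales. We cut the polytope into convex cells adapted to these scales and place the cells in $\R^n$ one scale after the other. The main point is to prevent the distortion from accumulating along the way.

The characterisation of polytopes thus becomes uniform.

\begin{cor}\label{cor}
For a family of convex domains of $\R^n$ the following are equivalent:
\begin{enumerate}
\item they are polytopes with a bounded number of facets;
\item their Hilbert geometries are bi-Lipschitz to $\R^n$ with a common constant;
\item their Hilbert geometries embed quasi-isometrically in one finite-dimensional normed space, with a common multiplicative constant.
\end{enumerate}
\end{cor}

\subsection*{Note}
Working cell by cell goes back to \cite{cvv,vernicos}, with different cells. Lemma~\ref{glue} is Alexander's coning trick, and Lemma~\ref{triang} uses a cylindrical decomposition. Lemma~\ref{schoenflies} is the Schoenflies theorem, proved by the method of B.~Mazur \cite{mazur} and M.~Morse \cite{morse}. Its Lipschitz version is known \cite{lv}, and we include a proof because we need polynomial constants. The graphs of Section~\ref{walls} are inspired by tropical linear spaces \cite{speyer}, and the average in Lemma~\ref{correct} is the least squares formula of \cite{bt}. The first part of Theorem~\ref{sharp} is analogous to the theorem of M.~Bonk \& U.~Lang \cite{bl} on surfaces of bounded integral curvature.

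\section{The Hilbert geometry of a polytope}

A \emph{convex domain} is a non-empty bounded open convex set $\mathcal C\subset\R^n$. If $a,x,y,b$ lie in this order on a line, with $a,b\in\partial\mathcal C$, then
$$
d_{\mathcal C}(x,y)=\frac12\log\frac{\Vert y-a\Vert\,\Vert x-b\Vert}{\Vert x-a\Vert\,\Vert y-b\Vert}.
$$
This distance is complete, segments are geodesics and balls are convex. Its restriction to an affine section is the Hilbert distance of that section.

Let $\cP=\{f_1>0,\dots,f_N>0\}$ be a polytope, with one affine function $f_i$ for each facet. Put $u_i=\log f_i$ and $u=(u_1,\dots,u_N)$. We work with $d=2d_\cP$, which by Birkhoff's formula \cite{birkhoff} is
$$
d(x,y)=\osc\bigl(u(x)-u(y)\bigr),\qquad\osc\xi=\max_i\xi_i-\min_i\xi_i .
$$
The corresponding Finsler norm is $|v|_x=\osc\bigl(df_i(v)/f_i(x)\bigr)_i$. Since $\cP$ is bounded, the numbers $u_i(x)-u_i(y)$ take both signs when $x\neq y$. Hence
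\begin{equation}\label{sup}
\Vert u(x)-u(y)\Vert_\infty\leq d(x,y)\leq2\Vert u(x)-u(y)\Vert_\infty .
\end{equation}
It follows that on the ball $B(x,R)$ the distance $d$ is comparable to the one defined by the norm $|\cdot|_x$, within a factor depending only on $R$.

We shall also use the coordinates $U=(u_i-u_N)_{i<N}\in\R^{N-1}$, with the sup norm. They satisfy \eqref{sup} as well.

\section{Polytopal Hilbert geometries have polynomial distortion}

We prove the upper bound of Theorem~\ref{main} by induction on $n$. An interval is isometric to $\R$, so we fix $n\geq2$ and assume the bound in lower dimensions. The steps are the following.
\begin{enumerate}
\item We give criteria for a space to be a ball with polynomial constants.
\item We show that generic hyperplanes $f_i=e^\kappa f_j$ can be moved by Lipschitz flows.
\item We use such hyperplanes to cut a large part of $\cP$ into cells, each of which is a ball of a prescribed size.
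\item We cut a cube into balls with the same incidences and the same sizes.
\end{enumerate}

\subsection{Balls and triangulations}

A positive number is \emph{controlled} if it lies between $N^{-c}$ and $N^c$, with $c$ depending only on $n$. The letter $K$ stands for a controlled upper bound and may change at each occurrence. In each lemma, the exponents in the conclusion depend only on $n$ and on the exponents in the hypotheses. All dimensions in this subsection are at most $n$.

A map is \emph{controlled} if it is a $K$-bi-Lipschitz embedding. It is \emph{tame} if, moreover, its domain is a union of at most $K$ convex polytopes on each of which it is affine. Inverses of tame maps are tame, and so are compositions of boundedly many of them. Let $Q^k=[-1,1]^k$. A \emph{ball of size $r$} is the image of $rQ^k$ by a controlled map. A \emph{tame ball} is the image of $Q^k$ by a tame map. Subsets always carry the induced distance.

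A space is \emph{quasiconvex} if any two points $x,y$ are joined by a path of length at most $K$ times their distance. On such a space, a continuous map which is $K$-Lipschitz on each member of a finite closed cover is $K$-Lipschitz. The new constant does not depend on the number of members.

\begin{lema}\label{glue}
Let $X$ and $X'$ be quasiconvex finite regular cell complexes with isomorphic face posets. Suppose that any two corresponding closed cells are balls of the same size, which may depend on the cell. Then there is a controlled homeomorphism $X\to X'$. If there are at most $K$ cells and all are tame balls, it can be taken tame.
\end{lema}

\begin{proof}
We build the map on successive skeleta, so that it is controlled on each cell. Suppose that it is defined on $\partial\sigma$, and let $\sigma'$ correspond to $\sigma$. The two boundaries are quasiconvex, or are pairs of points. So in the charts of $\sigma$ and $\sigma'$ we see a controlled homeomorphism of $\partial(rQ^k)$. Its radial extension is controlled, and is tame if the boundary map is. There are at most $n$ steps, and we conclude by quasiconvexity.
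\end{proof}

The \emph{standard realisation} $|\cK|$ of a simplicial complex $\cK$ is obtained by placing its vertices at orthonormal vectors. It is quasiconvex when $\cK$ is connected and has at most $K$ simplices.

\begin{lema}\label{triang}
If $\cK$ triangulates a compact convex polytope $C\subset\R^k$ by at most $K$ linear simplices, then $|\cK|$ is a tame ball.
\end{lema}

\begin{proof}
We use induction on $k=\dim C$, the case $k\leq1$ being clear. Choose coordinates in which no $(k-1)$-simplex of $\cK$ is vertical, and let $\pi$ be the vertical projection. These simplices span the graphs of affine functions $h_i$ on $\R^{k-1}$.

Triangulate $\pi(C)$ by at most $K$ simplices, so that $\pi(\sigma)$ is a subcomplex for each $\sigma\in\cK$ and no $h_i-h_j$ changes sign on a simplex. A hyperplane arrangement provides such a triangulation. Let $\mathcal B$ be its barycentric subdivision. Above each simplex of $\mathcal B$, consecutive graphs cut $C$ into prisms, possibly degenerate. Order the vertices of $\mathcal B$ and give each prism the associated staircase triangulation. We obtain a subdivision $\mathcal T$ of $\cK$ with at most $K$ simplices. Each of them has at most one vertical edge, and this edge joins two consecutive vertices of a vertical line.

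Let $\sigma$ be a simplex of $\cK$, or $C$ itself. We claim that the subcomplex $|\mathcal T_\sigma|$ covering $\sigma$ is a tame ball. Lemma~\ref{glue} then shows that $|\cK|$ is tamely homeomorphic to the tame ball $|\mathcal T|$.

If $\dim\sigma<k$, then $\mathcal T_\sigma$ is isomorphic to $\mathcal B_{\pi(\sigma)}$ and the induction hypothesis applies. Otherwise, number the vertices of $\mathcal T_\sigma$ above a vertex $v$ of $\mathcal B_{\pi(\sigma)}$ upwards by $0,\dots,\nu(v)$, and extend $\nu$ affinely. Sending the $j$-th vertex to $(v,j)$ defines a tame homeomorphism of $|\mathcal T_\sigma|$ onto
$$
\bigl\{(x,t)\mid x\in|\mathcal B_{\pi(\sigma)}|,\ 0\leq t\leq\nu(x)\bigr\}.
$$
By induction we may identify the base with $Q^{k-1}$. As $\sigma$ has no vertical facet, $\nu(v)=0$ exactly for boundary vertices. The boundary is a full subcomplex, so $\nu$ is comparable to $\delta(x)=1-\Vert x\Vert_\infty$. Say $\nu\leq a\delta\leq b\nu$, with $a$ and $b$ controlled. Then $t\mapsto\max\bigl(t,\,a\delta-b(\nu-t)\bigr)$ maps our set tamely onto the pyramid $\{0\leq t\leq a\delta(x)\}$, which is a tame ball.
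\end{proof}

We shall use two elementary moves in dimension $k\geq2$.
\begin{itemize}
\item[(M1)] Let $x_0\in Q^k$ be at a controlled distance from $\partial Q^k$, and let $A$ be a controlled linear map with $\det A>0$. For every small enough controlled $\lambda$, the map $x\mapsto x_0+\lambda Ax$ on $\frac12Q^k$ extends to a controlled homeomorphism of $Q^k$ fixing the boundary.
\item[(M2)] Consider pairs of disjoint round balls in the unit ball, whose radii, mutual distance and distances to the boundary are controlled. Any such pair is carried to any other by a controlled homeomorphism which fixes the boundary and is a homothety on each of the two balls.
\end{itemize}
For both, one shrinks radially, slides along boundedly many segments, and rescales. For (M1) one also applies the three factors of the singular value decomposition of $A$. Each step is a radial map, a rotation of concentric spheres, or a monotone change of one coordinate.

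\begin{lema}\label{schoenflies}
Let $k\geq2$, let $A=\{x\in\R^k\mid1\leq\Vert x\Vert\leq3\}$ and let $f\colon A\to\R^k$ be controlled. Then the compact region $\Omega$ bounded by $f(\{\Vert x\Vert=2\})$ is a ball of size $1$.
\end{lema}

\begin{proof}
Reversing $A$ if necessary, we may assume that $f(\{\Vert x\Vert=1\})$ bounds a compact region $\alpha\subset\Omega$. Regions bounded by controlled spheres are quasiconvex, so we may use length distances when gluing them.

Fix $p$ with $\Vert p\Vert=2$. The set $f(B(p,1/2))$ contains a ball $B(f(p),2s)$ with $s$ controlled. Let $g$ be a controlled radial map which fixes $B(f(p),s)$ and sends $\alpha\cup f(A)$ into $B(f(p),2s)$. Then $f^{-1}g$ is controlled on $\alpha\cup f(A)$. Replacing $f$ by $f^{-1}gf$, we may assume that $f$ is the identity on a small ball $O$ of controlled radius around $p$.

In the round sphere $S^k=\R^k\cup\{\infty\}$, let $\beta$ be the closure of the complement of $\alpha\cup f(A)$. Replace the two balls complementary to $A$ by $\alpha$ and $\beta$, attached by $f$. The resulting space has a controlled homeomorphism onto $S^k$ which is the identity on $O$. Remove $O$ and apply a M\"obius map. We get a Euclidean ball in which two round balls have been replaced by $\alpha$ and $\beta$, and which has a controlled homeomorphism, fixing the boundary, onto the unmodified ball.

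To \emph{insert} $\alpha$ or $\beta$ in another round ball will mean to transport this replacement by a homothety. By (M2), inserting $\alpha$ and $\beta$ in any two round balls in controlled position inside a larger ball does not change that ball, up to a controlled homeomorphism fixing its boundary.

For $j\geq1$ let $b_j$ be the ball of centre $2^{-j}e_1$ and radius $2^{-j}/10$ in the unit ball. Insert $\alpha$ in $b_j$ for $j$ odd and $\beta$ for $j$ even, and call the result $X$. The ball $O_j$ with diameter $[0.4,1.2]\cdot2^{-j}e_1$ contains $b_j$ and $b_{j+1}$, and is disjoint from $O_{j+2}$ and from the other $b_i$. All these configurations are similar, so the insertions in each $O_j$ can be cancelled with a common constant.

Cancelling in $O_1,O_3,\dots$ gives a controlled homeomorphism from $X$ to the unit ball. Cancelling in $O_2,O_4,\dots$ gives one from $X$ to the unit ball with only $\alpha$ inserted, in $b_1$. The latter space is $\alpha$ with a standard annulus attached by a controlled map, and so is $\Omega$.
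\end{proof}

\subsection{Walls and flows}\label{walls}

We regard the $f_i$ as linear forms on $\R^{n+1}$. A \emph{basis} is a set $B$ of $n+1$ indices such that the $f_b$, $b\in B$, are independent. Write
$$
f_i=\sum_{b\in B}c^B_{ib}f_b,\qquad\gamma^B_{ib}(x)=c^B_{ib}\,\frac{f_b(x)}{f_i(x)},\qquad\text{so that}\quad\sum_{b\in B}\gamma^B_{ib}=1 .
$$
Let $p_B(x)$ be the probability on the set of bases proportional to
$$
\bigl(\det(f_b)_{b\in B}\bigr)^2\prod_{b\in B}f_b(x)^{-2}.
$$
If $i\notin B$ and $c^B_{ib}\neq0$, then exchanging $b$ for $i$ gives a basis $B'$ with $p_{B'}=(\gamma^B_{ib})^2p_B$. Therefore
\begin{equation}\label{cramer}
p_B\,|\gamma^B_{ib}|\leq\min\bigl(|\gamma^B_{ib}|,|\gamma^B_{ib}|^{-1}\bigr).
\end{equation}

An \emph{edge} is a triple $e=(i,j,\kappa)$ with $i\neq j$ and with \emph{offset} $\kappa\in\R$. We put $g_e=u_i-u_j-\kappa$, a $1$-Lipschitz function on $\cP$, and call $|g_e(x)|$ the \emph{length} of $e$ at $x$. The zero set of $g_e$ is the hyperplane section $f_i=e^\kappa f_j$.

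The \emph{resonances} are the edges $(i,b,\log|c^B_{ib}|)$ with $i\notin B$ and $c^B_{ib}\neq0$. There are at most $K$ of them, and their lengths are $\bigl|\log|\gamma^B_{ib}|\bigr|$. We shall choose further edges, called \emph{walls}. Given a set of walls and $m\geq\log(n+1)$, let $G_m(x)$ be the multigraph on $\{1,\dots,N\}$ formed by the resonances and walls of length at most $m$ at $x$. Let $G^0_m(x)$ be formed by the resonances alone.

Suppose that $B$ maximises $p_B(x)$. Then all $|\gamma^B_{ib}(x)|\leq1$, and for each $i$ one of them is at least $1/(n+1)$. This means that
\begin{equation}\label{trop}
0\leq u_i(x)-\max_{b\in B}\bigl(u_b(x)+\log|c^B_{ib}|\bigr)\leq\log(n+1).
\end{equation}
In particular every vertex of $G^0_m(x)$ is in $B$ or adjacent to $B$. So any graph between $G^0_m(x)$ and $G_m(x)$ has at most $n+1$ components. Its shortest paths have at most $3n+2$ edges, since each $b\in B$ is equal or adjacent to at most three vertices of such a path.

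\begin{lema}\label{vertices}
\begin{enumerate}
\item There is a non-empty set $\cV\subset\R^{N-1}$ of at most $K$ points such that $U(x)$ is within $Km$ of $\cV$ whenever $G^0_m(x)$ is connected.
\item For $0<\theta\leq1$, a subset of $\cP$ of diameter at most $K$ is covered by $K\theta^{-n}$ balls of radius $\theta$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $B$ maximise $p_B(x)$ and fix $b_0\in B$. By \eqref{trop}, up to a bounded error, $U(x)$ is a $2$-Lipschitz function of the $n$ numbers $u_b(x)-u_{b_0}(x)$, and this function depends only on $B$. If $G^0_m(x)$ is connected, each of these numbers is within $(3n+2)m$ of a signed sum of at most $3n+2$ offsets of resonances. There are at most $K$ choices for $B$ and for these sums, which gives (1).

For (2), rounding the same numbers to integers splits the set into at most $K$ parts of bounded diameter. On each part $d$ is comparable to a norm.
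\end{proof}

We record a vector field on $\cP$ as a map $V\colon\cP\to\R^N$ of the form $V_i(x)=f_i(\xi(x))/f_i(x)$, with $\xi(x)\in\R^{n+1}$. Along its flow $\varphi_t$, the function $g_e$ of an edge $e=(i,j,\kappa)$ has derivative $V(e):=V_i-V_j$. If $V$ is bounded and $\lambda$-Lipschitz in the sup norm, then by Gronwall's lemma $\varphi_t$ is $e^{2\lambda|t|}$-bi-Lipschitz.

\begin{lema}\label{correct}
Let $Y$ be a $\lambda$-Lipschitz map from an open convex subset of $\cP$ to $[0,1]^N$. Suppose that $Y_i(x)=Y_j(x)$ whenever a resonance of length at most $m$ at $x$ joins $i$ and $j$. Then there is a vector field $Y+Z$ with $\Vert Z\Vert_\infty\leq Ke^{-m}$ and $\Lip Z\leq K(\lambda+e^{-m})$.
\end{lema}

\begin{proof}
For each basis $B$, the formula $\sum_{b\in B}\gamma^B_{ib}Y_b$ defines a vector field. The average of these fields with weights $p_B$ is $Y+Z$, where
$$
Z_i=\sum_B\sum_{b\in B}p_B\gamma^B_{ib}\,(Y_b-Y_i).
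$$
Each non-zero coefficient $p_B\gamma^B_{ib}$ has constant sign, and the logarithm of its modulus is $K$-Lipschitz. By \eqref{cramer} this modulus is at most $1$, and it is at most $e^{-m}$ wherever $Y_b\neq Y_i$. The second estimate follows by differentiating along segments.
\end{proof}

\begin{defi}
A set $\cW$ of at most $K$ walls is \emph{$m$-regular} if, at every $x\in\cP$, each wall of length at most $m$ is a bridge of $G_m(x)$, that is, it lies on no cycle.
\end{defi}

Regularity is preserved by discarding walls or decreasing $m$. Deleting a bridge creates a new component, so at most $n$ walls of an $m$-regular set have length at most $m$ at a given point. From now on $m$ exceeds a controlled threshold $m_*$, which depends only on $n$, $N$ and the bound on the number of walls.

\begin{lema}\label{move}
Let $\cW$ be $m$-regular.
\begin{enumerate}
\item For given $i\neq j$, the set $\cW\cup\{(i,j,\kappa)\}$ is $m$-regular for all $\kappa$ outside a set of measure at most $Km$.
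\item Given speeds $s_w\in[-1,1]$ for $w\in\cW$, there is a vector field $V$ with $\Vert V\Vert_\infty\leq K$ and $\Lip V\leq K/m$, such that $V(w)=s_w$ wherever $|g_w|\leq m/4$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) If regularity fails at $x$, some wall lies on a simple cycle of $G_m(x)$ with at most $3n+3$ edges. As $\cW$ is regular, this cycle contains the new wall. Summing $\pm g_e(x)$ around it shows that $\kappa$ is within $(3n+3)m$ of a signed sum of at most $3n+2$ other offsets. There are at most $K$ such sums.

(2) Let $w=(a,b,\kappa)\in\cW$. Let $t_i(x)\in[0,\infty]$ be the least $t$ such that $a$ is joined to $i$ by edges other than $w$, all of length at most $t$ at $x$. Put $Y^w_i=\phi(t_i)$, where $\phi$ equals $1$ on $[0,m/2]$, vanishes on $[m,\infty]$ and is affine in between. Then $Y^w$ is $(2/m)$-Lipschitz. It takes equal values at the ends of any edge other than $w$ of length at most $m/2$. By regularity, $Y^w_a-Y^w_b=1$ where $|g_w|\leq m$.

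Lemma~\ref{correct} gives vector fields $V^w=Y^w+Z^w$ such that
$$
V^w(w')=\delta_{ww'}+Z^w(w')\quad\text{wherever }|g_{w'}|\leq m/2 .
$$
Let $\chi_{w'}$ be a $(4/m)$-Lipschitz cut-off, equal to $1$ where $|g_{w'}|\leq m/4$ and to $0$ where $|g_{w'}|\geq m/2$. For $m\geq m_*$ the matrix $T_{w'w}=\chi_{w'}Z^w(w')$ has norm at most $1/2$ and is $(K/m)$-Lipschitz. With $c=(I+T)^{-1}s$, the field $V=\sum_wc_wV^w$ has the required properties.
\end{proof}

By (2), the walls through any point have independent differentials. A \emph{cell} of $\cW$ is a closed face, of any dimension, of the arrangement which its walls cut in $\cP$. Here is the key statement, whose proof is given in Section~\ref{keyproof}.

\begin{prop}\label{key}
Let $\sigma$ be a compact cell of an $m$-regular set of walls, of diameter at most $Km$. Then $\sigma$ is a ball of size $m$ in each of the following cases:
\begin{enumerate}
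\item $\dim\sigma<n$;
\item for some $x\in\sigma$ and $\mu\geq m$, the graph $G^0_\mu(x)$ is disconnected and $\sigma$ has diameter at most $\mu/100$;
\item $m\leq K$.
\end{enumerate}
\end{prop}

\subsection{Cell decomposition of the polytope}\label{decomp}

Let $\cV$ be as in Lemma~\ref{vertices}. Put $M=|\cV|$, $\varepsilon=1/(4M)$ and $\rho_\ell=\rho_0\,\varepsilon^{-\ell}$ for $\ell\geq0$. The controlled number $\rho_0$ will be chosen last.

For each level $\ell$ and each $i<N$, split the $i$-th coordinates of the points of $\cV$ into clusters, by cutting at the gaps longer than $6\rho_\ell$. Enlarge the convex hull of each cluster, at each end, by an amount between $\rho_\ell$ and $2\rho_\ell$. This gives disjoint closed intervals of length at most $6M\rho_\ell$.

A \emph{box} of level $\ell$ is a product of such intervals which meets $\cV$. There are at most $M$ of them. They are disjoint, and each lies in the interior of a box of level $\ell+1$. A point which is interior to none of them is at distance at least $\rho_\ell$ from $\cV$.

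A \emph{core} is a non-empty preimage of a box by $U$. It is a compact convex polytope in $\cP$. The \emph{children} of a core $C$ of level $\ell\geq1$ are the cores of level $\ell-1$ which it contains. We write $C^*$ for $C$ minus the interiors of its children.

By Lemma~\ref{vertices} there is a controlled $K_1$ such that, with $\mu_\ell=\rho_\ell/K_1$,
\begin{equation}\label{disconnected}
G^0_{\mu_\ell}(x)\text{ is disconnected for all }x\in C^*,\ C\text{ of level }\ell\geq1 .
\end{equation}
Let $\cW_\ell$ consist of the walls $U_i=\kappa$ at the ends of the intervals of level $\ell$, together with further walls $U_i=\kappa$ dividing these intervals into pieces of length at most $\mu_\ell/200$. This takes at most $K$ walls, and each offset can be chosen freely in an interval of length $\rho_\ell/K$.

Fix a top level $\bar\ell$ so large that there is only one box of that level, and that its core $\bar C$ is non-empty. Choose the offsets one at a time, from level $\bar\ell$ downwards, using Lemma~\ref{move}(1). We obtain a controlled $K_2\geq K_1$ such that
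$$
\cW_{\ell+2}\cup\cW_{\ell+1}\cup\cW_\ell\quad\text{is $m_\ell$-regular, where }m_\ell=\rho_\ell/K_2 .
$$
Levels above $\bar\ell$ are taken to be empty. The number of walls per level and the constants $K_1,K_2$ do not depend on $\rho_0$ or $\bar\ell$. So we can now choose $\rho_0$ controlled with $m_0\geq m_*$. By regularity every core has dimension $n$.

We decompose $\bar C$ as follows.
\begin{itemize}
\item For $C$ of level $\ell\geq1$, we cut $C^*$ into the cells of $\cW_\ell\cup\cW_{\ell-1}$.
\item On the boundary of a child of level $\ell-1\geq1$, the two sides induce different decompositions. There we use instead the cells of $\cW_\ell\cup\cW_{\ell-1}\cup\cW_{\ell-2}$, which refine both.
\item Each core of level $0$ is kept as a single $n$-dimensional cell.
\end{itemize}
The result is a finite regular cell complex whose cells are convex polytopes. Each $C^*$ contains at most $K$ cells.

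Proposition~\ref{key} applies to all of them. Case (1) covers the cells of dimension less than $n$. Case (2) and \eqref{disconnected} cover the $n$-cells of $C^*$. Case (3) covers a core of level $0$, seen as a cell of the walls of its own box. Since $\varepsilon$ is controlled, we conclude that
\begin{equation}\label{sizes}
\begin{gathered}
\text{a cell in }C^*,\text{ with }C\text{ of level }\ell,\text{ is a ball of size }\rho_\ell,\\
\text{and a core of level }0\text{ is a ball of size }\rho_1 .
\end{gathered}
\end{equation}

\subsection{Proof of Proposition \ref{key}}\label{keyproof}

Let $k=\dim\sigma$. We treat cases (1) and (2) by induction on $k$. A vertex lies on $n$ walls, so all other walls have length greater than $m$ there. Hence a $1$-cell is a segment of length between $m$ and $Km$, and we may assume $k\geq2$.

\subsubsection*{Step 1: A collar}
Let $\cP_\sigma$ be the section of $\cP$ by the affine hull of $\sigma$. For each wall $w$ not containing $\sigma$, choose $s_w=\pm1$ so that $s_wg_w\geq0$ on $\sigma$. Let $\delta$ be the minimum of these functions $s_wg_w$. It is $1$-Lipschitz, and its zero set in $\cP_\sigma$ is $\partial\sigma$.

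Put $s_w=0$ for the other walls and apply Lemma~\ref{move}(2). The flow $\varphi_t$ preserves $\cP_\sigma$, and $\delta$ increases along it at unit speed as long as $|\delta|\leq m/8$. Take $\tau=m/K$ so small that, for $|t|\leq\tau$, the map $\varphi_t$ is $2$-bi-Lipschitz and moves points by less than $m/100$. Then $(x,t)\mapsto\varphi_t(x)$ is a controlled homeomorphism
$$
\partial\sigma\times[-\tau,\tau]\longrightarrow\cP_\sigma\cap\{|\delta|\leq\tau\},
$$
with inverse $y\mapsto(\varphi_{-\delta(y)}(y),\delta(y))$.

\subsubsection*{Step 2: The boundary}
The space $\partial\sigma$ is quasiconvex. Indeed, if two of its points are at distance at most $\tau$, we project the segment between them along the collar. Otherwise we join them through at most $K$ faces, each of diameter at most $Km$.

Let $\cK$ be a barycentric subdivision of $\sigma$. Each proper face of $\sigma$ is a ball of size $m$, by induction. So is the corresponding subcomplex of $m|\cK|$, by Lemma~\ref{triang}. By Lemma~\ref{glue} there is a controlled homeomorphism from $\partial\sigma$ to $m\,\partial|\cK|$, and hence to the round sphere of radius $m$. The collar is therefore the image of the annulus $mA$ of Lemma~\ref{schoenflies} by a controlled map, with $\partial\sigma$ as its middle sphere.

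\subsubsection*{Step 3: A chart}
It now suffices to find a controlled map to $\R^k$, defined on an open subset of $\cP_\sigma$ which contains $\sigma$ and its collar. Such a map sends $\sigma$ onto the compact region bounded by the image of $\partial\sigma$, and Lemma~\ref{schoenflies} concludes.

In case (1), $\cP_\sigma$ is a polytope of dimension less than $n$ with at most $N$ facets. The induction on $n$ provides the map.

In case (2) with $k=n$, let $S$ be a component of $G^0_\mu(x)$. On $B(x,\mu/2)$ every resonance leaving $S$ has length greater than $\mu/2$. Lemma~\ref{correct}, applied to the indicator vector of $S$, gives a vector field $1_S+Z$ on this ball, with $\Vert Z\Vert_\infty$ and $\Lip Z$ at most $Ke^{-\mu/2}$.

Choose $i\in S$ and $j\notin S$, and let $g=u_i-u_j-\kappa$ vanish at $x$. As $\mu\geq m_*$, the flow has speed at most $2$, and $g$ increases along it at a rate between $1/2$ and $2$. For $|t|\leq\mu/25$ it is $2$-bi-Lipschitz on $B(x,\mu/10)$. So the orbit of $y\in B(x,\mu/50)$ meets the section $H=\{g=0\}$ within time $\mu/25$, at a point $h(y)$. These estimates show that $y\mapsto(h(y),g(y))$ is a bi-Lipschitz embedding of $B(x,\mu/50)$ in $H\times\R$, with an absolute constant. This ball contains $\sigma$ and its collar, and the induction on $n$ applies to $H$.

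\subsubsection*{Step 4: Small cells}
We turn to case (3). Increase the offset of each wall $w$ by a random number $s_w$, and add the families of walls $U_i\in\xi_i+\Z$ for $i<N$. Here the $s_w$ and $\xi_i$ are independent and uniform in $[0,1]$.

Along the flow of Lemma~\ref{move}(2), the quantity $g_w(\varphi_t(y))-ts_w$ is constant as long as it is near $0$, for $0\leq t\leq1$. So it keeps its sign, and $\varphi_1$ is a controlled homeomorphism of $\sigma$ onto the corresponding cell $\sigma'$ of the displaced walls. This cell lies in a fixed set of diameter at most $K$, which we cover by $K\theta^{-n}$ balls of radius $\theta<1/4$.

The probability that $n+1$ of the displaced or added walls have length at most $2\theta$ at a given centre is at most $K\theta^{n+1}$. Hence, for a suitable controlled $\theta$, we can fix the $s_w$ and $\xi_i$ so that no point of $\sigma'$ has $n+1$ walls of length at most $\theta$.

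The added walls cut $\sigma'$ into at most $K$ convex cells of diameter at most $2$. Each vertex lies on exactly $n$ walls and is at distance more than $\theta$ from the others. Let $v_0$ be a vertex of a $j$-cell and let $v_1,\dots,v_j$ be its neighbours in that cell. For each $i\geq1$, some wall contains all these points except $v_i$. Since $d$ is comparable to a norm near the cell, the simplex $v_0\dots v_j$ has controlled inradius. So every cell is a ball of size $1$. Lemmas~\ref{glue} and~\ref{triang}, applied to a barycentric subdivision, show that $\sigma'$ is a ball of size $1$. As $m$ is controlled, this ends the proof.\qed

\subsection{From the cells to a cube}

Write $Q=Q^n$. The next lemma is what prevents the constants from accumulating over the levels.

\begin{lema}\label{reset}
Let $e_1,\dots,e_r\colon Q\to Q$ be tame maps, with $r\leq M$, whose images are disjoint and at a controlled distance from $\partial Q$. There is a controlled homeomorphism $\Theta$ of $Q$, fixing $\partial Q$, such that for each $i$
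\begin{enumerate}
\item $\Theta e_i(Q)\subset\frac12Q$;
\item $\Theta e_i$ is a similarity of ratio $\varepsilon$ on $\frac12Q$.
\end{enumerate}
\end{lema}

\begin{proof}
First apply a controlled radial map which fixes $\partial Q$ and equals $x\mapsto x/4$ on the images. We may thus assume that they lie in $\frac14Q$.

One of the convex pieces of $e_i$ has controlled volume, so $e_i$ is affine on a ball of controlled radius. Choose a point $y_i$ in the image of the concentric ball of half the radius. We can do this so that, in every coordinate, distinct $y_i$ differ by a controlled amount, because each earlier point excludes only $n$ thin slabs.

By (M1), for a small controlled $\lambda$ there are controlled homeomorphisms $g_i$ of $Q$, fixing $\partial Q$, with
$$
e_ig_i(x)=y_i+\lambda J_ix\qquad(x\in\tfrac12Q).
$$
Here $J_i$ is the identity or the reflection in a coordinate hyperplane. Apply the controlled homeomorphism which equals $e_ig_ie_i^{-1}$ on each $e_i(Q)$ and is the identity elsewhere.

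On the $j$-th axis, the cubes $y_i+\frac\lambda2Q$ project to intervals of length $\lambda$ separated by controlled gaps. Since $r\varepsilon\leq1/4$, there is a controlled increasing homeomorphism $\phi_j$ of $[-1,1]$ which has slope $\varepsilon/\lambda$ on these intervals and is the identity outside $[-\frac12,\frac12]$. Let $\chi$ be a $2$-Lipschitz cut-off in the other coordinates, equal to $1$ on $\frac12Q^{n-1}$ and to $0$ on $\partial Q^{n-1}$. Apply successively, for $j=1,\dots,n$, the maps
$$
x_j\mapsto(1-\chi)x_j+\chi\phi_j(x_j).
$$
They are controlled, fix $\partial Q$ and preserve $\frac12Q$. Their composition is a homothety of ratio $\varepsilon/\lambda$ on each of the cubes.
\end{proof}

Let $C$ be a core of level $\ell\geq1$. Decompose it into the cells of $C^*$ and its children, each child counting as one cell. Let $\cK_C$ be the barycentric subdivision of this complex, using one fixed point in the relative interior of each cell. It is a linear triangulation of $C$ with at most $K$ simplices, and we identify $C$ topologically with $|\cK_C|$. Lemma~\ref{triang} gives a tame homeomorphism $\beta_C\colon|\cK_C|\to Q$.

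Let $C'$ be a child of $C$ of positive level. The triangulations $\cK_C$ and $\cK_{C'}$ agree on $\partial C'$, and in $\cK_C$ the child is the cone over its boundary. Coning the restriction of $\beta_{C'}^{-1}$ to $\partial Q$ and composing with $\beta_C$, we get a tame map $e_{C'}\colon Q\to Q$ such that
\begin{equation}\label{match}
e_{C'}(Q)=\beta_C(C'),\qquad e_{C'}\beta_{C'}=\beta_C\ \text{ on }\partial C' .
\end{equation}
The children and $\partial C$ are disjoint subcomplexes of $\cK_C$, so Lemma~\ref{reset} applies to the maps $e_{C'}$. It gives a homeomorphism $\Theta_C$, which we take to be the identity when $\ell=1$. The constants of $\beta_C$, $e_{C'}$ and $\Theta_C$ depend only on the number of simplices of $\cK_C$ and of the $\cK_{C'}$, and on $M$. They are therefore uniform over all cores.

Now define embeddings $\Psi_C\colon Q\to\R^n$ from the top level downwards by
$$
\Psi_{\bar C}(x)=\rho_{\bar\ell}\,x,\qquad\Psi_{C'}=\Psi_C\,\Theta_C\,e_{C'} .
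$$
By induction, if $C$ has level $\ell$ then $\Psi_C$ is a similarity of ratio $\rho_\ell$ on $\frac12Q$. Since $\Theta_Ce_{C'}(Q)\subset\frac12Q$, the map $\Psi_{C'}$ is the composition of $\Theta_Ce_{C'}$ with a similarity of ratio $\rho_\ell$. Hence all the maps $\rho_\ell^{-1}\Psi_C$ are controlled with one constant, however many levels there are.

Set $\Gamma=\Psi_C\Theta_C\beta_C$ on $C^*$ when $C$ has level at least $2$, and on all of $C$ when $C$ has level $1$. These definitions agree on $\partial C'$, by \eqref{match} and because $\Theta_{C'}$ fixes $\partial Q$. They define a homeomorphism $\Gamma\colon\bar C\to\rho_{\bar\ell}\,Q$.

Each cell $\sigma$ of Section~\ref{decomp} is a convex polytope triangulated by some $\cK_C$, with $C$ of level $\ell$, and $\Gamma=\Psi_C\Theta_C\beta_C$ on $\sigma$. By Lemma~\ref{triang} the corresponding subcomplex of $|\cK_C|$ is a ball of size $1$. So $\Gamma(\sigma)$ is a ball of size $\rho_\ell$.

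\subsection{Conclusion}

By \eqref{sizes}, the cells $\sigma$ of $\bar C$ and the cells $\Gamma(\sigma)$ of the cube are balls of the same sizes. Both spaces are geodesic. Lemma~\ref{glue} thus gives a controlled homeomorphism from $(\bar C,d)$ onto the cube, with a constant independent of $\bar\ell$.

As $\bar\ell\to\infty$ the cores $\bar C$ exhaust $\cP$. Normalise these maps at a point. By the Arzel\`a--Ascoli theorem a subsequence converges to a controlled map $F\colon\cP\to\R^n$. Its image is closed because $\cP$ is complete, and open by invariance of domain. So $F$ is onto, which proves the upper bound of Theorem~\ref{main}.\qed

\section{The linear bound for polygons}

Let $\cP$ be a polygon with $N$ sides. Choose coordinates $(t,y)$ in which no side is vertical, and let $\zeta_1<\dots<\zeta_q$ be the abscissae of the vertices, so that $q\leq N$. Write
$$
\cP=\{\zeta_1<t<\zeta_q,\ b(t)<y<a(t)\},\qquad z=\log\frac{y-b(t)}{a(t)-y}.
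$$
Up to additive constants in the $u_i$, the function $z$ is a difference of two minima of $u_i$'s. Hence $|dz(v)|\leq|v|_x$, with equality for vertical $v$.

Let $w(x)=\max\{dt(v)\mid|v|_x\leq1\}$. Any vector is the sum of a vertical vector and of a multiple of a maximiser. This gives, wherever $z$ is differentiable,
\begin{equation}\label{planenorm}
\max\Bigl(|dz(v)|,\frac{|dt(v)|}{w}\Bigr)\leq|v|_x\leq|dz(v)|+2\frac{|dt(v)|}{w}.
\end{equation}
By \eqref{sup}, the norms at $x$ and $x'$ agree within a factor $e^{d(x,x')}$, so $\log w$ is $1$-Lipschitz. In the coordinates $(t,z)$ we thus have $|\partial_z\log w|\leq1$ and $|\partial_tw|\leq2$.

Recall that $|v|_x=1/s_++1/s_-$, where $x\pm s_\pm v\in\partial\cP$. Between two consecutive lines $t=\zeta_k$ the polygon is a trapezoid or a triangle, and each of its points lies on a segment joining the two lines. Therefore
\begin{equation}\label{width}
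\tfrac12\min_k|t-\zeta_k|\leq w\leq\min(t-\zeta_1,\zeta_q-t).
\end{equation}

Put $r_k(z)=w(\zeta_k,z)$ for $1<k<q$, put $r_1=r_q=0$, and define
$$
h(t,z)=\log\frac{t-\zeta_1}{\zeta_q-t}+\sum_{1<k<q}\arsinh\frac{t-\zeta_k}{r_k(z)} .
$$
Then $|\partial_zh|\leq N$ and $\partial_th=\sum_{k=1}^q\bigl((t-\zeta_k)^2+r_k^2\bigr)^{-1/2}$. For every $k$ we have $w\leq r_k+2|t-\zeta_k|$. For the $\zeta_k$ nearest to $t$, \eqref{width} gives $|t-\zeta_k|\leq2w$, and so $r_k\leq5w$. Hence
$$
\frac1{6w}\leq\partial_th\leq\frac{3N}w .
$$
The map $F=(Nz,h)$ is thus a locally bi-Lipschitz homeomorphism from $\cP$ onto $\R^2$. By \eqref{planenorm} we have almost everywhere $\Vert dF(v)\Vert\leq5N|v|_x$ and
$$
|v|_x\leq|dz(v)|+12\bigl(|dh(v)|+N|dz(v)|\bigr)\leq25\Vert dF(v)\Vert .
$$
Both distances are length distances, so $\Dist(\cP)\leq125N$.\qed

\section{Lower bounds}

\subsection{All polytopes}
The following is a form of the packing argument of \cite{cv}. Fix $o\in\cP$ and a point $a_i$ in the relative interior of the $i$-th facet, and let $x_i(t)=a_i+e^{-t}(o-a_i)$. As $t\to\infty$ we have $u(x_i(t))=-te_i+O(1)$. Hence
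$$
d(o,x_i(t))=t+O(1),\qquad d(x_i(t),x_j(t))=2t+O(1)\quad(i\neq j).
$$
Suppose that a map $F$ to a normed space of dimension $k$ satisfies
$$
d(x,y)-O(1)\leq\Vert F(x)-F(y)\Vert\leq L\,d(x,y)+O(1).
$$
The balls of radius $t-O(1)$ around the points $F(x_i(t))$ are then disjoint, and lie in a ball of radius $(L+1)t+O(1)$. Comparing volumes gives $N\leq(L+1)^k$. With $k=n$ this completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem~\ref{main} shows that (1) implies (2), and (2) clearly implies (3). By \cite{cv}, a convex domain whose Hilbert geometry embeds quasi-isometrically in a finite-dimensional normed space is a polytope. So under (3) all the domains are polytopes, and the inequality $N\leq(L+1)^k$ gives (1).
\end{proof}

\subsection{Pyramids over a polygon}
Let $\cP_0$ be any polygon with $q$ sides, and let $\cP\subset\R^n$ be obtained from it by taking a pyramid $n-2$ times. It has $N=q+n-2$ facets. We show that
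$$
\Dist(\cP)\geq\frac q{8\sqrt{n+2}},
$$
which completes the proof of Theorem~\ref{sharp}.

The cone over $\cP$ is the product of the cone over $\cP_0$ with $(0,\infty)^{n-2}$. So, up to additive constants, the values of $u$ are the vectors $(u^0(x),t)$ with $x\in\cP_0$ and $t\in\R^{n-2}$, where $u^0$ is the map $u$ of $\cP_0$. These vectors again satisfy \eqref{sup}. Number the sides of $\cP_0$ cyclically. The set $-u^0(\cP_0)$ is at finite Hausdorff distance from the union $\Sigma\subset\R^q$ of the $q$ quadrants spanned by $e_i$ and $e_{i+1}$. This is the asymptotic cone of $\cP_0$; compare \cite{fp}.

Let $F$ be as in the definition of $\Dist(\cP)$, with constant $L$. Rescale it and pass to a limit at infinity. Two points of $\Sigma\times\R^{n-2}$ differ in at most $n+2$ coordinates. So, after multiplying by a constant, we get a map $\Phi\colon\Sigma\times\R^{n-2}\to\R^n$ such that, for the Euclidean norms,
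$$
\Vert p-p'\Vert\leq\Vert\Phi(p)-\Phi(p')\Vert\leq\Lambda\Vert p-p'\Vert,\qquad\Lambda=2\sqrt{n+2}\,L .
$$
By Rademacher's theorem the restriction of $\Phi$ to the axis $\{0\}\times\R^{n-2}$ is differentiable at some point. Blowing up at that point and composing with an isometry, we may assume that $\Phi=(\Phi_1,\Phi_2)\in\R^2\times\R^{n-2}$ and $\Phi(0,t)=(0,At)$, with $A$ linear and invertible.

Use polar coordinates $(r,\omega)$ on $\Sigma$, where $\omega$ runs over a circle of length $q\pi/2$. The function $\rho=\Vert\Phi_1\Vert$ is the distance from $\Phi$ to the image of the axis. Hence
$$
r\leq\rho\leq\Lambda r,\qquad\Vert\Phi_2-At\Vert\leq\Lambda r .
$$
Fix $R>\Lambda$ and let $T=[0,s]^{n-2}$, with $s\to\infty$. When $n=2$, $T$ is a point, of volume $1$.

For fixed $\omega$, consider the map $(r,t)\mapsto(\log\rho,\Phi_2)$ on $[1,R]\times T$. The linear homotopy to $(\log r,At)$ and a degree argument show that its image contains all $(a,y)$ such that $\log\Lambda<a<\log R$ and $y\in AT$ is at distance more than $\Lambda R$ from $\partial(AT)$. All singular values of $d\Phi$ are at least $1$. So the Jacobian of this map is at most $J\Phi/\rho$, where $J\Phi$ is the absolute Jacobian of $\Phi$.

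Integrate over $\omega$, with $d\vol=r\,dr\,d\omega\,dt$. Using $\rho\leq\Lambda r$ and then the injectivity of $\Phi$, we find
\begin{align*}
\frac{q\pi}2\log\frac R\Lambda\cdot\vol(AT)\,(1-o(1))
&\leq\int\frac{J\Phi}{\rho\,r}\,d\vol\leq\Lambda\int\frac{J\Phi}{\rho^2}\,d\vol\\
&\leq2\pi\Lambda\log(\Lambda R)\cdot\vol(AT)\,(1+o(1)),
\end{align*}
where the integrals are over $\{1\leq r\leq R,\ t\in T\}$. Letting $s\to\infty$ and then $R\to\infty$ gives $\Lambda\geq q/4$, as required.\qed

\end{document}
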